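\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand\dd{\mathrm{d}}
\newcommand\pl{\partial}
\newcommand\ep{\epsilon}
\newcommand\BR{\mathbb{R}}
\newcommand\CE{\mathcal{E}}
\newcommand\CL{\mathcal{L}}
\newcommand\CR{\mathcal{R}}
\newcommand\CU{\mathcal{U}}
\newcommand\fa{\mathfrak{a}}
\newcommand\bft{\mathbf{t}}
\newcommand\bfn{\mathbf{n}}
\newcommand\phireg{\phi_{\mathrm{reg}}}
\DeclareMathOperator{\pr}{\mathsf{pr}}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Infinite-Time Singularities via Weighted Areas]{A Short Proof of the Lee--Tsai Theorem on Infinite-Time Singularities in Gibbons--Hawking Spaces}
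\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 53E10, Secondary 53C26, 53C38}

\begin{abstract}
Lee and Tsai showed that certain circle-invariant Lagrangian spheres in Gibbons--Hawking spaces flow for all time to a chain of special Lagrangian spheres, with mean curvature tending to zero and with \(\log\max|A|\) comparable to \(\sqrt t\). We give a short proof of their theorem that uses no barrier curves. It rests on differentiating the symplectic area under the quotient curve, once with no weight and once with a piecewise linear weight. The argument also sharpens the rate: \(\max|A|\) lies between two constant multiples of \(\exp\sqrt{\mu t/2}\), where \(\mu\) depends only on the positions of the centers.
\end{abstract}

\maketitle

\section{Introduction}

Special Lagrangian submanifolds minimize volume \cite{HL}, and the conjectures of Thomas--Yau \cite{TY} and Joyce \cite{Joyce} propose to find them by mean curvature flow. Singularities cannot be avoided in general \cite{Neves}. Moreover, a flow that exists for all time may still become singular as \(t\to\infty\), as in the examples of Su, Tsai and Wood \cite{STW}.

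Gibbons--Hawking spaces are a setting in which these questions can be answered. Lotay and Oliveira \cite{LO1} reduced the flow of a circle-invariant Lagrangian to a weighted curve shortening flow in the plane. In \cite{LO2}, they continued compact, embedded, almost calibrated flows through neck pinches, and proved convergence to a chain of special Lagrangian spheres. The convergence may fail to be smooth when adjacent spheres have the same phase.

Lee and Tsai \cite{LT} studied this semi-stable case for concave curves close to a segment. They proved that the mean curvature \(H\) tends to zero uniformly, while the second fundamental form \(A\) blows up, with \(\log\max|A|\) comparable to \(\sqrt t\). Since then, Stolarski and Su \cite{SS} have obtained neck pinches with bounded mean curvature in dimensions at least three, and Lotay and Oliveira \cite{LO3} have shown that \(H\) is unbounded at nondegenerate finite-time neck pinches of surfaces.

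The proof in \cite{LT} compares the flow with a family of barriers that solve a singular nonlinear boundary value problem. Most of that paper is devoted to the existence and uniqueness of the barriers, their differentiability in a parameter, and their asymptotics. The purpose of this note is to prove the theorem without them, and with a sharper conclusion.

\begin{thm}\label{thm:intro}
Consider a segment in the base of a Gibbons--Hawking space that contains \(n\geq3\) centers, two of which are its endpoints. Let \(L\) be a circle-invariant Lagrangian \(2\)-sphere whose quotient curve joins these endpoints, is concave, and is \(C^2\)-close to the segment in the sense of \eqref{eqn:hypothesis}. Then the mean curvature flow of \(L\) is smooth for all time, and converges to the \(A_{n-1}\)-chain of special Lagrangian spheres over the segment. For some \(C>0\) and all large \(t\),
\[
\max|H|\leq Ce^{-\sqrt{\mu t/2}}
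\qquad\text{and}\qquad
C^{-1}e^{\sqrt{\mu t/2}}\leq\max|A|\leq Ce^{\sqrt{\mu t/2}} ,
\]
where \(\mu>0\) is the eigenvalue defined in \eqref{eqn:mu}.
\end{thm}

Theorem~\ref{thm:main} gives the full statement. It has the same hypotheses as the main theorem of Lee and Tsai \cite[Theorem~6.2]{LT}, and implies all of its conclusions; see Remark~\ref{rmk:comparison}.

Our starting point is that, for a graph \(y=u(x,t)\), the flow is a conservation law:
\[
\frac{\pl}{\pl t}\int_0^{u(x,t)}\phi(x,y,0)\,\dd y=\frac{\pl}{\pl x}\arctan u' ,
\]
where \(\phi\) is the Gibbons--Hawking potential. We integrate it against two test functions. The constant function shows that \(\max|u'|\) has small integral in time, which is all that the maximum principle needs in order to bound \(u''\). A piecewise linear eigenfunction gives a scalar differential relation for an average \(m(t)\) of the heights of the curve over the interior centers. Integrating this relation yields \(\log(1/m)=\sqrt{2\mu t}+O(1)\). This single formula rules out a finite-time neck pinch and gives both bounds on \(|A|\).

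Several ingredients come from earlier work. The area formula is classical for curve shortening flow \cite{GH}. In Gibbons--Hawking spaces, Lotay and Oliveira \cite{LO2} used the decrease of area, together with the preservation of convexity, to force finite-time singularities. Testing a parabolic equation against a first eigenfunction is Kaplan's method \cite{Kaplan}. From \cite{LT} we take the eigenvalue problem, which appears there as a limit of the barriers, and the comparison of the speed with a time-dependent multiple of \(u\). We also follow \cite{LT} in the treatment of the endpoints and in estimating \(|A|\) by the height. What is new is the use of the two area identities in place of the barriers. All the borrowed steps are proved below, and no lemma of \cite{LT} is assumed.

Section~\ref{sec:GH} describes the geometry, and Section~\ref{sec:flow} the reduced flow. Section~\ref{sec:area} contains the area identities and the decay of the height. The theorem is proved in Section~\ref{sec:main}.

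\emph{Conventions}. A prime denotes \(\pl/\pl x\), and a dot denotes \(\dd/\dd t\). The letter \(C\) stands for positive constants that may change from line to line. Unless we say otherwise, these constants and those implicit in \(O(\cdot)\) depend only on the ambient space. We write \(f\asymp g\) for \(C^{-1}g\leq f\leq Cg\).

\section{The Gibbons--Hawking Setting}\label{sec:GH}

\subsection{The Ambient Space}

Let \(\CU\) be a hyperk\"ahler \(4\)-manifold with a tri-Hamiltonian circle action, generated by a vector field \(\xi\). We assume that the action is free away from \(n\geq3\) fixed points \(p_1,\dots,p_n\). We also assume that the quotient map \(\pr:\CU\to Y\subset\BR^3\) sends \(p_i\) to the \emph{center} \((a_i,0,0)\), where
\[
-1=a_1<a_2<\dots<a_n=1 ,
\]
and that \(Y\) is an open set containing the segment \([-1,1]\times\{0\}\times\{0\}\). Let \(r_i\) be the Euclidean distance to the \(i\)-th center. Away from the fixed points, the metric is
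\[
\phi^{-1}\fa^2+\phi\,(\dd x^2+\dd y^2+\dd z^2),
\qquad
\phi=\phireg+\frac12\sum_{i=1}^n\frac1{r_i} .
\]
Here \(\phireg\geq0\) is smooth and harmonic on \(Y\), and \(\fa\) is a connection form with \(\fa(\xi)=1\) and \(\dd\fa=-*\dd\phi\). In particular, \(|\xi|=\phi^{-1/2}\). We use the K\"ahler form \(\fa\wedge\dd z+\phi\,\dd x\wedge\dd y\) and the holomorphic volume form \((\fa+\sqrt{-1}\,\phi\,\dd z)\wedge(\dd x+\sqrt{-1}\,\dd y)\). See \cite[Section~2]{LO2} for background.

Fix \(\rho\in(0,1]\) such that the rectangle \(\CR=[-1,1]\times[-\rho,\rho]\times\{0\}\) lies in \(Y\). Then \(\pr^{-1}(\CR)\) is compact, and \(\phi\) is integrable over \(\CR\) with respect to \(\dd x\,\dd y\). The formula for \(\phi\) shows that on \(\CR\), away from the centers,
\begin{equation}\label{eqn:phi}
\begin{gathered}
\phi\geq C^{-1},\qquad |y|\,\phi\leq C,\qquad |\phi_y|\leq C\phi^2,\qquad|\phi_z|\leq C,\\
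\phi_y\leq\pl_y\phireg\leq C\quad\text{where }y\geq0 .
\end{gathered}
\end{equation}

\subsection{Invariant Lagrangians and Their Curvature}

A connected circle-invariant surface \(L\) is Lagrangian exactly when \(z\) is constant on it. If it also contains \(p_1\), then \(\gamma=\pr(L)\) is a curve in the plane \(z=0\). Write \(\bft=(\cos\beta,\sin\beta)\) and \(\bfn=(-\sin\beta,\cos\beta)\) for the Euclidean unit tangent and normal of \(\gamma\), and \(\kappa=\dd\beta/\dd s\) for its curvature. The holomorphic volume form restricts to \(e^{\sqrt{-1}\beta}\,\fa\wedge\dd s\), so \(\beta\) is the Lagrangian angle. When \(L\) is a smooth sphere, \(\beta\) is therefore a smooth real function on all of \(L\).

The next lemma is a form of \cite[Propositions~4.5 and~4.6]{LO1}.

\begin{lem}\label{lem:curvature}
Away from the fixed points, \(H\) is the horizontal lift of \(\phi^{-1}\kappa\,\bfn\). Moreover, \(|H|=\phi^{-1/2}|\kappa|\), and
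\[
\bigl||A|-B\bigr|\leq|H| ,
\qquad\text{where}\quad
B=\phi^{-3/2}\sqrt{(\pl_\bfn\phi)^2+\phi_z^2} .
\]
\end{lem}

\begin{proof}
Let \(e_0=\phi^{1/2}\xi\), and let \(e_1,e_2,e_3\) be the horizontal lifts of \(\phi^{-1/2}\bft\), \(\phi^{-1/2}\bfn\), \(\phi^{-1/2}\pl_z\). This frame is orthonormal, and \(e_0,e_1\) are tangent to \(L\). The normal part of \(\frac12\nabla\log\phi\) is
\[
N=\tfrac12\phi^{-3/2}\bigl((\pl_\bfn\phi)\,e_2+\phi_z\,e_3\bigr),
\qquad\text{so that}\quad|N|=B/2 .
\]
Since \(\xi\) is Killing, \(\nabla_{e_0}e_0=-\nabla\log|\xi|\), and hence \(A(e_0,e_0)=N\). The map \(\pr\) is a Riemannian submersion onto \(\phi\) times the flat metric, so the conformal change formula for geodesic curvature gives \(A(e_1,e_1)=\phi^{-1/2}\kappa\,e_2-N\). Finally, the \(1\)-form dual to \(\xi\) is \(\phi^{-1}\fa\), so for \(j=2,3\),
\[
\langle A(e_0,e_1),e_j\rangle=\phi^{1/2}\langle\nabla_{e_1}\xi,e_j\rangle=\tfrac12\phi^{-1/2}\,\dd\fa(e_1,e_j) .
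\]
As \(\dd\fa=-*\dd\phi\), this gives \(|A(e_0,e_1)|=|N|\). Thus \(H=\phi^{-1/2}\kappa\,e_2\), and the tensor obtained from \(A\) by subtracting \(H\) from the entry \(A(e_1,e_1)\) has norm \(2|N|=B\).
\end{proof}

\section{The Reduced Flow}\label{sec:flow}

\subsection{The Graphical Equation}

We use two standard facts about mean curvature flow.
\begin{enumerate}
\item[(a)] A closed immersed submanifold has a unique smooth flow on a maximal interval \([0,T)\). If the flow stays in a compact set and \(|A|\) is bounded on bounded time intervals, then \(T=\infty\); see \cite{Sm12}.
\item[(b)] In a Calabi--Yau manifold, the flow of a closed Lagrangian stays Lagrangian \cite{Sm96}, and its Lagrangian angle satisfies \(\pl_t\beta=\Delta_{L_t}\beta\) \cite{Sm99}.
\end{enumerate}

The following assumption is in force throughout Sections~\ref{sec:flow} and~\ref{sec:area}.

\begin{assumption}\label{asmp}
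\(L_0\) is a smooth circle-invariant Lagrangian \(2\)-sphere through \(p_1\) and \(p_n\). Its quotient curve is the graph \(y=u_0(x)\) of a concave function on \([-1,1]\), and \(|u_0'|\leq\ep\) for some \(\ep\leq\rho\). We denote its maximal flow by \(\{L_t\}_{0\leq t<T}\).
\end{assumption}

\begin{lem}\label{lem:graph}
Each \(\pr(L_t)\) is the graph of a function \(u(\cdot,t)\), with \(u(\pm1,t)=0\) and \(u(a_i,t)\neq0\) for \(1<i<n\). The functions \(u\) and \(u'=\tan\beta\) are continuous on \([-1,1]\times[0,T)\), smooth for \(|x|<1\), and bounded in absolute value by \(\ep\). The oscillation of \(\beta\) is non-increasing in \(t\), and
\begin{equation}\label{eqn:flow}
\phi(x,u,0)\,\pl_tu=\beta'=\frac{u''}{1+(u')^2} .
\end{equation}
For each \(T'<T\), the function \(\beta'\) is bounded on \((-1,1)\times[0,T']\).
\end{lem}

\begin{proof}
By uniqueness, the flow is a family of equivariant immersions of \(S^2\). Such an immersion sends the two poles, and no other points, to fixed points of the action. By continuity, the poles stay at \(p_1\) and \(p_n\).

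By (b) and the maximum principle on \(S^2\), \(\max\beta\) does not increase and \(\min\beta\) does not decrease. Hence \(|\tan\beta|\leq\ep\), and the quotient curve is a graph with \(|u|\leq\ep(1-|x|)\). The stated regularity follows from the smoothness of the immersions and of \(\beta\) on \(S^2\times[0,T)\). The normal velocity of the graph is \(\pl_tu\cos\beta\), and its curvature is \(\kappa=\beta'\cos\beta\). So \eqref{eqn:flow} follows from Lemma~\ref{lem:curvature}.

The \(1\)-form \(\dd\beta\) on \(S^2\) is smooth and rotation-invariant, so it vanishes at the poles. The field \(\xi\) on \(S^2\) has nondegenerate zeros at the poles and no other zeros. Therefore \(|\dd\beta|/|\xi|\) is bounded for \(t\leq T'\). This ratio equals \(|\kappa|\), because \(|\dd\beta|=\phi^{-1/2}|\kappa|\) and \(|\xi|=\phi^{-1/2}\).
\end{proof}

In particular, the flow stays in the compact set \(\pr^{-1}(\CR)\). From now on, \(\phi\) and its derivatives are evaluated at \((x,u(x,t),0)\), except in integrals with respect to \(y\).

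\subsection{The Linearized Equation}

Let \(P=-\pl_tu=-\beta'/\phi\) be the downward speed. Since \(\beta'\) is bounded for \(t\leq T'\) and \(\phi\to\infty\) at the endpoints, \(P\) extends continuously by zero to \(x=\pm1\). The linearization of \eqref{eqn:flow} is the operator
\[
\CL f=\pl_tf-\frac{f''}{\phi\,(1+(u')^2)}-\frac{2u'P}{1+(u')^2}\,f'-\frac{\phi_yP}{\phi}\,f .
\]
Differentiating \eqref{eqn:flow} in \(t\) gives the first of the following identities, and \eqref{eqn:flow} itself gives the second:
\begin{equation}\label{eqn:linearized}
\CL P=0,
\qquad
\CL u=-\Bigl(2\sin^2\beta+\frac{u\,\phi_y}{\phi}\Bigr)P .
\end{equation}

\begin{lem}\label{lem:max}
Let \(f\) be continuous on \([-1,1]\times[0,T)\), and \(C^2\) in \(x\) and \(C^1\) in \(t\) in the interior. If \(\CL f\geq0\), \(f(\pm1,\cdot)=0\) and \(f(\cdot,0)\geq0\), then \(f\geq0\).
\end{lem}

\begin{proof}
Fix \(T'<T\). By \eqref{eqn:phi} and Lemma~\ref{lem:graph}, the coefficient \(\phi_yP/\phi=-\beta'\phi_y/\phi^2\) is less than some constant \(k\) for \(t\leq T'\). At a negative minimum of \(e^{-kt}f\) on \([-1,1]\times[0,T']\), we would have \(\pl_tf\leq kf\), \(f'=0\) and \(f''\geq0\). This would give \(\CL f\leq(k-\phi_yP/\phi)f<0\).
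\end{proof}

Taking \(f=P\) gives \(P\geq0\). Thus \(u\) is \emph{non-increasing in \(t\) and concave in \(x\)}. It is positive for \(|x|<1\), because \(u(a_2,t)\neq0\).

\section{The Weighted Area}\label{sec:area}

For a Lipschitz function \(f\) on \([-1,1]\), define
\[
\CE_f(t)=\int_{-1}^1f(x)\int_0^{u(x,t)}\phi(x,y,0)\,\dd y\,\dd x .
\]
For \(x\notin\{a_1,\dots,a_n\}\), the time derivative of the inner integral is \(\beta'\), which is bounded for \(t\leq T'\). We may therefore differentiate under the integral sign and integrate by parts:
\begin{equation}\label{eqn:area}
\dot\CE_f=\int_{-1}^1f\beta'\,\dd x=\bigl[f\beta\bigr]_{-1}^{1}-\int_{-1}^1f'\beta\,\dd x .
\end{equation}

\subsection{The Constant Weight}

By concavity, the oscillation of \(\beta\) is
\[
\Theta(t)=\beta(-1,t)-\beta(1,t) .
\]

\begin{lem}\label{lem:angle}
The functions \(|\beta|\), \(|u'|\) and \(u\) are at most \(2\Theta\), and
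\[
\int_0^T\Theta\,\dd t\leq\CE_1(0)\leq\int_{-1}^1\int_0^\ep\phi(x,y,0)\,\dd y\,\dd x .
\]
\end{lem}

\begin{proof}
Since \(\beta\) vanishes at a maximum of \(u\), we have \(|\beta|\leq\Theta\). Since \(|\beta|\leq\pi/4\), we have \(|u'|\leq2|\beta|\). Also \(u\leq\max|u'|\). Finally, \eqref{eqn:area} with \(f=1\) reads \(\dot\CE_1=-\Theta\), and \(\CE_1\geq0\).
\end{proof}

\subsection{The Eigenfunction Weight}

Let
\begin{equation}\label{eqn:mu}
\mu=\min\Bigl\{\int_{-1}^1(f')^2\,\dd x\ :\ f\in H^1_0((-1,1)),\ \sum_{1<i<n}f(a_i)^2=1\Bigr\} .
\end{equation}
The minimum is attained and positive, because \(H^1_0\) embeds compactly in \(C^0\). Replacing a minimizer by its absolute value and rescaling, we obtain \(\psi\geq0\) in \(H^1_0\) with \(\sum_{1<i<n}\psi(a_i)=1\) and
\begin{equation}\label{eqn:eigen}
\int_{-1}^1\psi'f'\,\dd x=\mu\sum_{1<i<n}\psi(a_i)f(a_i)
\qquad\text{for all }f\in H^1_0((-1,1)) .
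\end{equation}
By \eqref{eqn:eigen}, \(\psi\) is linear between consecutive centers, and in particular Lipschitz. Define
\[
m(t)=\sum_{1<i<n}\psi(a_i)\,u(a_i,t),
\qquad
\sigma(t)=\log\frac1{m(t)} .
\]
Then \(0<m\leq1\) and \(\dot m\leq0\), so \(\sigma\geq0\) and \(\dot\sigma\geq0\).

Let \(h=\max u(\cdot,t)\) and \(1<i<n\). By concavity, \(u\geq\frac h2(1-|x|)\), and the slope of any chord through the point \((a_i,u(a_i,t))\) lies between \(-h/(1-a_i)\) and \(h/(1+a_i)\). Hence
\begin{equation}\label{eqn:concave}
u(a_i,t)\asymp h\asymp m,
\qquad
|u(x,t)-u(a_i,t)|\leq Cm\,|x-a_i| .
\end{equation}

\begin{lem}\label{lem:weighted}
On \([0,T)\),
\[
\dot\CE_\psi=-m\,\bigl(\mu+O(\Theta)\bigr)
\qquad\text{and}\qquad
\CE_\psi=m\,\bigl(\sigma+O(1)\bigr) .
\]
\end{lem}

\begin{proof}
By \eqref{eqn:area}, and by \eqref{eqn:eigen} with \(f=u(\cdot,t)\),
\[
\dot\CE_\psi=-\int_{-1}^1\psi'\beta\,\dd x=-\mu m+\int_{-1}^1\psi'\,(u'-\beta)\,\dd x .
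\]
We have \(|u'-\beta|\leq|u'|^3\leq2\Theta|u'|\) and \(\int_{-1}^1|u'|\,\dd x=2h\). So the last term is \(O(\Theta m)\), which proves the first formula.

For the second formula, we treat the summands of \(\phi\) separately. The functions \(\psi\phireg\), \(\psi/r_1\) and \(\psi/r_n\) are bounded on \(\CR\), since \(\psi\leq C(1-|x|)\). They contribute \(O(m)\) to \(\CE_\psi\). For \(1<i<n\), put \(v=u(a_i,t)\). The contribution of \(1/(2r_i)\) is
\[
\frac12\int_{-1}^1\psi(x)\arsinh\frac{u(x,t)}{|x-a_i|}\,\dd x
=\frac{\psi(a_i)}2\int_{-1}^1\arsinh\frac{v}{|x-a_i|}\,\dd x+O(m) .
\]
Indeed, \(\arsinh\) is \(1\)-Lipschitz and vanishes at \(0\). So replacing \(u(x,t)\) by \(v\), and then \(\psi(x)\) by \(\psi(a_i)\), changes the integrand by \(O(m)\), in view of \eqref{eqn:concave}. For \(\ell=1\pm a_i\),
\[
\int_0^\ell\arsinh\frac vs\,\dd s=\ell\arsinh\frac v\ell+v\arsinh\frac\ell v=v\log\frac1v+O(v) .
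\]
Since \(v\asymp m\), the contribution of \(1/(2r_i)\) is \(\psi(a_i)\,v\,\sigma+O(m)\). Summing over \(i\) completes the proof.
\end{proof}

\begin{prop}\label{prop:rate}
The function \(\sigma(t)-\sqrt{2\mu t}\) is bounded on \([0,T)\).
\end{prop}

\begin{proof}
In this proof, constants may also depend on \(u_0\). Let \(q=\CE_\psi/m\). By Lemma~\ref{lem:weighted}, \(q=\sigma+O(1)\) and
\[
q\,\dot\sigma-\dot q=-\frac{\dot\CE_\psi}{m}=\mu+O(\Theta) .
\]
Integrate this over \([0,t]\). Since \(\dot\sigma\geq0\), the integral of \(q\dot\sigma\) is \(\frac12\sigma(t)^2+O(1+\sigma(t))\). The integral of \(\dot q\) is \(O(1+\sigma(t))\), and that of \(\Theta\) is \(O(1)\) by Lemma~\ref{lem:angle}. Therefore
\[
|\sigma^2-2\mu t|\leq C(1+\sigma) .
\]
If \(\sigma+\sqrt{2\mu t}\geq1\), dividing by this quantity gives \(|\sigma-\sqrt{2\mu t}|\leq2C\). Otherwise, \(|\sigma-\sqrt{2\mu t}|\leq1\).
\end{proof}

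\section{Proof of the Main Theorem}\label{sec:main}

\begin{thm}\label{thm:main}
For every \(\Lambda>0\), there is an \(\ep>0\) for which the following holds. Let \(L_0\subset\CU\) be a smooth circle-invariant Lagrangian \(2\)-sphere through \(p_1\) and \(p_n\), whose quotient curve is the graph of a concave function \(u_0\) on \([-1,1]\) with
\begin{equation}\label{eqn:hypothesis}
|u_0'|\leq\ep
\qquad\text{and}\qquad
-u_0''\leq\Lambda\,u_0\,\phi(x,u_0,0) .
\end{equation}
Then its mean curvature flow \(L_t\) is smooth for all \(t\geq0\), and the quotient curves are graphs of concave functions \(u(\cdot,t)\) with
\begin{equation}\label{eqn:second-derivative}
-u''\leq4\Lambda\,u\,\phi(x,u,0) .
\end{equation}
As \(t\to\infty\), \(u(\cdot,t)\to0\) in \(C^1([-1,1])\), so that \(L_t\) converges to the \(A_{n-1}\)-chain of special Lagrangian spheres over the segment. Moreover, there is a constant \(C\), depending on \(L_0\), such that for all large \(t\),
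\begin{equation}\label{eqn:rates}
\max_{L_t}|H|\leq Ce^{-\sqrt{\mu t/2}},
\qquad
C^{-1}e^{\sqrt{\mu t/2}}\leq\max_{L_t}|A|\leq Ce^{\sqrt{\mu t/2}} .
\end{equation}
\end{thm}

\begin{proof}
We take \(\ep\leq\rho\), so that Assumption~\ref{asmp} holds, and work on the maximal interval \([0,T)\).

\emph{Step 1: the bound on \(u''\)}. By \eqref{eqn:phi} and Lemma~\ref{lem:angle}, there is a constant \(C_0\), depending only on the ambient space, such that
\[
2\sin^2\beta+\frac{u\,\phi_y}{\phi}\leq C_0\,\Theta .
\]
Since \(\phi\) is integrable over \(\CR\), we can choose \(\ep\) so small that
\[
C_0\int_{-1}^1\int_0^\ep\phi(x,y,0)\,\dd y\,\dd x\leq\frac1{2\Lambda} .
\]
By Lemma~\ref{lem:angle}, the function
\[
g(t)=\frac1\Lambda-C_0\int_0^t\Theta(\tau)\,\dd\tau
\]
is then at least \(1/(2\Lambda)\). From \eqref{eqn:linearized} and \(P\geq0\), we get
\[
\CL(u-gP)=\Bigl(C_0\,\Theta-2\sin^2\beta-\frac{u\,\phi_y}{\phi}\Bigr)P\geq0 .
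\]
The function \(u-gP\) vanishes at \(x=\pm1\), and is non-negative at \(t=0\) by \eqref{eqn:hypothesis}. Lemma~\ref{lem:max} gives \(P\leq u/g\leq2\Lambda u\). As \(-u''=(1+(u')^2)\,\phi P\) and \(|u'|\leq1\), this proves \eqref{eqn:second-derivative} on \([0,T)\).

\emph{Step 2: the curvatures in terms of \(m\)}. In this step, constants may depend on \(\Lambda\). Since \(u\phi\leq C\), \eqref{eqn:second-derivative} gives \(|u''|\leq C\) and
\begin{equation}\label{eqn:H}
|H|\leq\phi^{-1/2}|u''|\leq4\Lambda\sqrt{u\phi}\,\sqrt u\leq Cm^{1/2} .
\end{equation}
By Lemma~\ref{lem:curvature}, it remains to estimate \(B\). The terms \(\phi_z\) and \(\pl_\bfn\phireg\) are bounded, and
\[
\pl_\bfn\frac1{r_i}=\frac{(x-a_i)\,u'-u}{r_i^3}\,\cos\beta .
\]

For \(i=1\) or \(n\), the numerator vanishes at \(x=a_i\) and has derivative \((x-a_i)u''\), so it is \(O(r_i^2)\). Hence
\[
\phi^{-3/2}\bigl|\pl_\bfn r_i^{-1}\bigr|\leq C\phi^{-3/2}r_i^{-1}\leq C\phi^{-1/2}\leq C .
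\]
For \(1<i<n\), the bound \(|u'|\leq1\) gives \(u(a_i,t)\leq u(x,t)+|x-a_i|\leq2r_i\) along the curve. Using \(\phi\geq1/(2r_i)\) and \eqref{eqn:concave}, we find
\[
\phi^{-3/2}\bigl|\pl_\bfn r_i^{-1}\bigr|\leq(2r_i)^{3/2}r_i^{-2}\leq Cm^{-1/2} .
\]
Thus \(B\leq Cm^{-1/2}\) along the whole curve.

At \(x=a_2\), we have \(r_2=u(a_2,t)\asymp m\), while the other \(r_i\) are bounded below. At this point, therefore, \(\phi\leq C/r_2\) and \(|\pl_\bfn\phi|\geq\frac12r_2^{-2}\cos\beta-C\), so that \(B\geq C^{-1}m^{-1/2}-C\). Together with \eqref{eqn:H}, these bounds give
\begin{equation}\label{eqn:A}
C^{-1}m^{-1/2}-C\leq\max_{L_t}|A|\leq Cm^{-1/2} .
\end{equation}

\emph{Step 3: conclusion}. By Proposition~\ref{prop:rate}, the ratio of \(m^{-1/2}=e^{\sigma/2}\) to \(e^{\sqrt{\mu t/2}}\) stays between two positive constants on \([0,T)\). By \eqref{eqn:A}, \(|A|\) is bounded on bounded time intervals. Since the flow stays in \(\pr^{-1}(\CR)\), fact (a) gives \(T=\infty\). Now \eqref{eqn:rates} follows from \eqref{eqn:H} and \eqref{eqn:A}. Finally, \(\Theta\) is non-increasing and integrable on \([0,\infty)\), so it tends to zero. By Lemma~\ref{lem:angle}, \(u\to0\) in \(C^1([-1,1])\).
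\end{proof}

\begin{rmk}\label{rmk:comparison}
By \eqref{eqn:eigen}, \(\psi\) is concave, hence positive on \((-1,1)\), and
\[
\frac{\psi(a_i)-\psi(a_{i-1})}{a_i-a_{i-1}}-\frac{\psi(a_{i+1})-\psi(a_i)}{a_{i+1}-a_i}=\mu\,\psi(a_i)
\qquad\text{for }1<i<n .
\]
This is the positive eigenvector problem that defines \(\mu\) in \cite[Definition~5.2]{LT}, so the two constants agree. It follows from \eqref{eqn:rates} that
\[
\lim_{t\to\infty}\frac{\log\max_{L_t}|A|}{\sqrt t}=\sqrt{\frac\mu2} .
\]
In \cite[Theorem~6.2]{LT}, the lower and upper limits are placed in the interval \(\bigl[\sqrt{\mu/(2\bar c)},\sqrt{\mu/(2\underline c)}\,\bigr]\). There \(\underline c\) and \(\bar c\) are the infimum and supremum, in the plane \(z=0\), of the ratio of \(\phi\) to \(\mathfrak m+\frac12\sum_ir_i^{-1}\), for a constant \(\mathfrak m\geq0\). This ratio tends to \(1\) at the centers, so \(\underline c\leq1\leq\bar c\), and Theorem~\ref{thm:main} implies those bounds. It also shows that the exact limit, obtained in \cite[Corollary~6.4]{LT} for ALE and ALF spaces whose centers all lie on the segment, holds for every \(\phireg\).
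\end{rmk}

\end{document}
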